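\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\usepackage{xpatch}
\xpatchcmd{\paragraph}{\normalfont}{{\normalfont\bfseries}}{}{}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\newtheorem{recall}[thm]{Recollection}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Tel}{\mathrm{Tel}}
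\newcommand{\FI}{\mathsf{FI}}
\newcommand{\Simp}{\mathsf{Simp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The Postnikov truncations of first-order theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $n$, we determine which $n$-types occur as the $n$-type of the classifying space $|\Mod(T)|$ of a complete first-order theory $T$. They are exactly the $n$-types of the simplicial compact Hausdorff spaces, with topology forgotten, that have one vertex and receive a map from the nerve of a group which is onto on edges. This answers a question of Campion, Cousins and Ye in every finite range of dimensions, with no restriction on the Lascar group. It follows that a countable connected $n$-type occurs if and only if its fundamental group is finite, while some simply connected $2$-type of cardinality $\aleph_1$ does not occur. The main tool is a Kan--Thurston construction which is stable under elementary extension.
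\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\paragraph{The homotopy type of a theory.}
Let $T$ be a complete first-order theory, and let $\Mod(T)$ be its category of models and elementary embeddings. Campion, Cousins and Ye \cite{CCY} identified $\pi_1(|\Mod(T)|)$ with the Lascar group $\Gal_L(T)$, and asked which homotopy types have the form $|\Mod(T)|$ \cite[Question 6.1]{CCY}. The answer decides how much information the higher homotopy groups and the cohomology of a theory can carry.

The homotopy types computed in \cite{CCY} are all aspherical. Campion and Ye later showed that the dense circular order gives $\mathbb{CP}^\infty$ \cite{CY2}, and that abstract elementary classes realize all homotopy types \cite{CY1}. A condensed refinement of $|\Mod(T)|$ is discussed by Haine \cite{Hai}.

\paragraph{A characterization.}
Type spaces are compact, and complete theories have homogeneous models. We show that in any finite range of dimensions these two facts are the only source of restrictions. For a simplicial topological space $K$, we write $|K|$ for the realization of its \emph{underlying simplicial set}.

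\begin{Def}\label{def:adm}
A simplicial compact Hausdorff space $K$ is \emph{admissible} if it has a single vertex and there is a map of simplicial sets $\bbB G\to K$, from the nerve of some group $G$, which is surjective on edges.
\end{Def}

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item For every complete theory $T$ there is an admissible $K$ with $|\Mod(T)|\simeq|K|$. If $T$ is countable, then $K$ can be taken metrizable.
\item For every admissible $K$ and every $n$ there is a complete theory $T$ with an $n$-connected map $|\Mod(T)|\to|K|$. If $K$ is metrizable, then $T$ can be taken countable.
\end{enumerate}
Hence the $n$-types of complete theories are exactly the $n$-types of admissible spaces, and those of countable complete theories are exactly those of metrizable admissible spaces.
\end{thm}

\paragraph{Applications.}
Theorem \ref{thm:main} settles which homotopy groups, actions of the Lascar group, $k$-invariants and cohomology rings can occur together below a given dimension. In Section \ref{sec:examples} we draw the following consequences.
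\begin{enumerate}
\item A countable connected CW complex has the $n$-type of a complete theory, for a given $n\geq1$, if and only if its fundamental group is finite (Corollary \ref{cor:countable}). For instance, $\rats$ and $\ints/p^\infty$ occur as $\pi_2$ of countable theories.
\item For $m\geq 2$, the groups $\pi_m(|\Mod(T)|)$ are exactly the abelian groups with a $\sigma$-compact presentation (Corollary \ref{cor:groups}).
\item There are restrictions which have nothing to do with the Lascar group. For some abelian group $A$ of cardinality $\aleph_1$, no theory has the $2$-type of $K(A,2)$ (Example \ref{eg:ulm}).
\end{enumerate}

\paragraph{The method and its sources.}
Adding a torsor as a new sort is a standard way to prescribe Lascar groups \cite{Zie,GN}. Over a rich enough base, the theory of a $\Gamma$-torsor has the homotopy type of a compactification of the nerve of $\Gamma$. So we need groups whose compactified nerves are prescribed. Kan and Thurston \cite{KT} prescribe the homology of the nerve itself, using amalgamated free products. These do not serve here, because the compactification also sees words of nonstandard length.

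We replace the Bass--Serre tree by a dense tree, in which arcs have no length, and equip it with a principal bundle whose curvature is concentrated at the branch points. When the structure group is trivial, the automorphism groups are essentially the kaleidoscopic groups of Duchesne, Monod and Wesolek \cite{DMW}. To control stabilizers we use Mather's infinite repetition trick \cite{Mat}, together with an argument by posets of sequences due to Segal \cite{Seg} and de la Harpe--McDuff \cite{HM}; see also \cite{FMN}.

\paragraph{Questions for Future Work.}
The theory in Theorem \ref{thm:main}(2) depends on $n$. We do not prove that one theory works for all $n$ at once, and this is the part of \cite[Question 6.1]{CCY} which we leave open: is every admissible $|K|$ equivalent to some $|\Mod(T)|$? Also, our theories interpret a fragment of set theory. It would be interesting to know which $n$-types occur for NIP theories.

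\paragraph{Overview.}
Section \ref{sec:bkgd} collects background. Section \ref{sec:model} proves Theorem \ref{thm:main}(1) and explains how to pass from groups to theories. Section \ref{sec:trees} constructs the groups, and Section \ref{sec:real} proves Theorem \ref{thm:main}(2). Section \ref{sec:examples} contains the applications.

\subsection{Conventions.}
We treat the size of $\Mod(T)$ as in \cite{CCY}. Theories may be many-sorted. We identify a category with its nerve, and do homotopy theory with simplicial sets. For a set $P$, let $EP$ be the simplicial set with $m$-simplices $P^{m+1}$. If a group $\Gamma$ acts on a category $A$, then $A\rtimes\Gamma$ is the Grothendieck construction, a model for the homotopy orbits. A map is \emph{$n$-connected} if it is bijective on $\pi_k$ for $k<n$ and surjective on $\pi_n$. We write $C_2$ for the group of order two.

\section{Background in category theory and homotopy theory}\label{sec:bkgd}

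We use standard simplicial homotopy theory \cite{GJ} and Quillen's Theorem A \cite{Qui} freely. Recall that natural transformations induce homotopies. In particular, a nonempty category is contractible if it has \emph{functorial joint embedding}, that is, a binary functor receiving natural maps from both of its arguments \cite[Section 2]{CCY}.

\begin{recall}[Homotopy colimits]
We use the Bousfield--Kan formula \cite{BK}. The homotopy colimit of a diagram of categories maps by a natural weak equivalence to its Grothendieck construction \cite{Tho}. Homotopy colimits and realizations of simplicial spaces preserve weak equivalences, commute with each other, and commute with homotopy base change.
\end{recall}

\begin{recall}[Acyclic maps, \cite{HH}]
A map is \emph{acyclic} if its homotopy fibers have the integral homology of a point. Equivalently, it is a homology isomorphism for all local systems on the target. Acyclic maps are closed under homotopy colimits, and an acyclic map which is injective on fundamental groups is a weak equivalence.
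\end{recall}

\begin{fact}[\cite{Var,Ber}]\label{fact:binate}
Let $N$ be a group. Suppose that for every finitely generated $H\leq N$ there are a homomorphism $\psi:H\to N$ and an element $t\in N$ such that $H$ commutes with $t\psi(H)t^{-1}$, and $\psi(h)=h\cdot t\psi(h)t^{-1}$ for all $h\in H$. Then $N$ is acyclic.
\end{fact}

\begin{lem}\label{lem:profinite}
Every admissible $K$ is weakly equivalent to an admissible space of the form $\varprojlim_{i\in I}K^i$, where $I$ is a directed poset with a least element, each $K^i$ is finite in each degree, and the projections are surjective. If $K$ is metrizable, then $I$ can be taken countable.
\end{lem}
\begin{proof}
Build $K'\to K$ by induction on the degree, starting with $K'_0=K_0$. The pairs consisting of a map $\partial\Delta^m\to K'$ and a filler of its image in $K$ form a compact space. Let the nondegenerate $m$-simplices of $K'$ be a profinite set mapping onto this space, metrizable if $K$ is. Then $K'\to K$ is a trivial Kan fibration.

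Let $G'$ be the free group on $K'_1$. Map it to $G$ by sending each generator to an element with the same image in $K_1$. The map $\bbB G'\to K$ has a lift to $K'$ which is tautological on the generators, so $K'$ is admissible.

Finally, a continuous map from $K'_m$ to a finite set $S$ induces a simplicial map from $K'$ to $[q]\mapsto S^{\Hom([m],[q])}$. Let the $K^i$ be the images of $K'$ in finite products of these.
\end{proof}

\section{Model theoretic preliminaries}\label{sec:model}

\subsection{Simplicial spaces of types}
Let $X$ be a simplicial object in sets which are type-definable in $T$ without parameters, possibly in infinitely many variables. The complete types concentrating on the $X_m$ form a simplicial profinite set $S(X)$.

\begin{lem}\label{lem:types}
Let $T$ be complete. Suppose that the definable closure of every simplex of $X(M)$ is an elementary submodel of $M$, for every model $M$. Then
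\[\hocolim_{M\in\Mod(T)}X(M)\to S(X)\]
is a weak equivalence. If in addition $X_0$ is consistent and each nonempty $X(M)$ is contractible, then $|\Mod(T)|\simeq|S(X)|$.
\end{lem}
\begin{proof}
In degree $m$, the homotopy colimit is the category of pairs $(M,x)$ with $x\in X_m(M)$. It has one component for each type, and the definable closure of $x$ gives an initial object of that component. This proves the first claim.

Under the additional hypotheses, the homotopy colimit is equivalent to the full subcategory of models with $X(M)\neq\emptyset$. For a regular ultrafilter $U$ on a large enough set, the functor $M\mapsto M^U$ lands in this subcategory. The natural map $M\to M^U$ then shows that the inclusion of the subcategory is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Fix a model $M_0$ of size at most $|T|$. Introduce a symbol $w_\varphi$ for each formula $\varphi(y,\bar z)$ with $\bar z$ nonempty, and interpret these symbols as Skolem functions on $M_0$. For a finite set $A$, let $\mathrm{Tm}(A)$ be the set of terms built from the $w_\varphi$ over the generators $M_0\times A$. Let $X_m(M)$ be the set of maps $\alpha:\mathrm{Tm}([m])\to M$ such that:
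\begin{itemize}
\item $M\models\exists y\,\varphi(y,\alpha\bar t)\to\varphi(\alpha(w_\varphi\bar t),\alpha\bar t)$ for all $\varphi$ and $\bar t$;
\item for each $a\in[m]$, the restriction of $\alpha$ to $\mathrm{Tm}(\{a\})$ is evaluation in $M_0$ followed by an elementary embedding.
\end{itemize}
These conditions are type-definable, and the image of $\alpha$ is an elementary submodel by the Tarski--Vaught test. For $m\geq1$, a map $\partial\Delta^m\to X(M)$ defines $\alpha$ on the terms which omit some index. It extends to all terms by choosing witnesses. So $X(M)$ is empty or a contractible Kan complex. By Lemma \ref{lem:types}, $|\Mod(T)|\simeq|K|$ for $K=S(X)$. This space has one vertex, and it is metrizable if $T$ is countable.

Let $\bbU$ be a monster model and $\iota$ a vertex of $X(\bbU)$. Each $e\in K_1$ is the type of an edge from $\iota$ to $g_e\iota$, for some $g_e\in\Aut(\bbU)$. Let the free group $G$ on $K_1$ act on $\bbU$ through the $g_e$. These edges give an equivariant map from the Cayley graph of $G$ to $X(\bbU)$. Since $G$ acts freely on $EG$, this map extends equivariantly to $EG$. Taking types gives a map $\bbB G\to K$ which is onto on edges.
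\end{proof}

\subsection{Uniform equivalences}
Let $\bbV$ be an elementary extension of $(H(\theta),\in,<)$, where $\theta$ is a large regular cardinal and $<$ is a well-order. We expand $\bbV$ by constants naming the objects under discussion, and ``definable'' means definable without further parameters. None of our arguments is affected by adding more constants. The theory $\Th(\bbV)$ has definable Skolem functions.

For a definable simplicial set $X$ and $W\models\Th(\bbV)$, let $X(W)$ be the ordinary simplicial set formed by the elements of $X$ in $W$, in standard degrees.

\begin{Def}
A definable map $X\to Y$ is a \emph{uniform equivalence} if $S(X)\to S(Y)$ is a weak equivalence. It is a \emph{strong equivalence} if it is a weak equivalence in the sense of $\bbV$ and every $X(W)\to Y(W)$ is a weak equivalence. For a map of diagrams, these terms refer to its disjoint union over the objects of the index category.

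We write $X\leadsto Y$ if there is a finite zigzag from $X$ to $Y$ whose forward arrows are uniform equivalences and whose backward arrows are strong equivalences.
\end{Def}

Strong equivalences are uniform by Lemma \ref{lem:types}. The other uniform equivalences we need come from groups which disappear in the space of types.

\begin{Def}
A definable family of groups is \emph{negligible} if, in every $W$, every member $N$ of the family has the following two properties as an ordinary group.
\begin{enumerate}
\item $N$ is acyclic.
\item $N$ is generated by elements $h$ for which there is $t\in N$ such that, for every positive integer $k$ of $W$, $h$ is the commutator of $t^k$ with an element of $N$.
\end{enumerate}
\end{Def}

\begin{lem}\label{lem:negligible}
Let $\Phi:\calC\to\calD$ be a definable functor. Suppose that for each $k$, the induced functor between the groupoids of chains of $k$ composable morphisms is full and essentially surjective, and that its kernels on automorphism groups form a negligible family. Then $\Phi$ is a uniform equivalence.
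\end{lem}
\begin{proof}
The nerve of a category maps by a strong equivalence to the diagonal of the nerves of its groupoids of chains. Since $S$ commutes with diagonals, we may assume that $\calC$ and $\calD$ are groupoids.

Then each $\calC(W)\to\calD(W)$ is acyclic, so $S(\calC)\to S(\calD)$ is acyclic by Lemma \ref{lem:types}. The same lemma shows that the fundamental groupoid of $S(\calD)$ is obtained from that of $S(\calC)$ by killing the kernels $N$. So it suffices to show that a generator $h$ as in (2) is already null in $S(\calC)$.

In an elementary extension of $W$, choose integers $k<k'$ with the same type over $t$. Then $t^k$ and $t^{k'}$ give the same edge of $S(\calC)$, so $t^{k'-k}$ is null. Since $h$ is a commutator with $t^{k'-k}$, it is null as well.
\end{proof}

Let $I'$ be a definable poset. Let $I\subseteq I'$ be a directed set of named elements, not necessarily definable, with a least element $0$. For a definable diagram $(X^i)$ indexed by $(I')^\op$, put
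\[\widehat X=\varprojlim_{i\in I}S(X^i).\]
This operation commutes with diagonals and with homotopy colimits over finite categories.

\begin{lem}\label{lem:limit}
A uniform equivalence of diagrams $X\to Y$ induces a weak equivalence $\widehat X\to\widehat Y$.
\end{lem}
\begin{proof}
Let $U$ be an ultrafilter on $I$ containing all final segments, and let $u$ be the $U$-limit of the types of the elements of $I$. Let $S(X)_u\subseteq S(\coprod X^i)$ consist of the types whose index has type $u$. This is a union of components, so $S(X)_u\to S(Y)_u$ is a weak equivalence.

The rule $(p_i)\mapsto\lim_Up_i$ defines a simplicial map $\widehat X\to S(X)_u$. The definable maps $\coprod_{i\geq k}X^i\to X^k$ define a map $S(X)_u\to\widehat X$. By continuity the composite is the identity. So $\widehat X\to\widehat Y$ is a retract of a weak equivalence.
\end{proof}

\subsection{From groups to theories}

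\begin{prop}\label{prop:theory}
Let $(\Gamma^i)$ be a definable diagram of groups indexed by $(I')^\op$. Let $Z$ be a simply connected Kan complex, finite in each degree, and let $c:\bbB\Gamma^0\to Z$ be definable. Then the homotopy fiber of $\widehat{\bbB\Gamma}\to Z$ is equivalent to $|\Mod(T)|$ for a complete theory $T$ of the same cardinality as $\Th(\bbV)$.
\end{prop}
\begin{proof}
\emph{Torsors.} Let $T_0$ extend $\Th(\bbV)$ by a $\Gamma^i$-torsor $P^i$ for each $i\in I$, with compatible equivariant maps $P^j\to P^i$ for $j\geq i$. Every model has an ultrapower in which $\varprojlim P^i$ is nonempty. A point of this limit identifies the model with the system of trivial torsors defined in its reduct $W$. Hence $T_0$ is complete, a tuple $(p_0,\dots,p_m)$ of such points has an elementary submodel as its definable closure, and the type of the tuple amounts to the type in $W$ of the elements $p_{a-1}^{-1}p_a$. Lemma \ref{lem:types}, applied to $E(\varprojlim P^i)$, gives $|\Mod(T_0)|\simeq|\widehat{\bbB\Gamma}|$.

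For $M\models T_0$, let $Z(M)$ be the pullback of the path fibration of $Z$ along $EP^0\to\bbB\Gamma^0(W)\to Z$. It is a connected Kan complex, definable in $M$. Choosing horn fillers for the path fibration, which is finite in each degree, gives $Z(M)$ definable horn fillers. By base change, $\hocolim_MZ(M)$ is the homotopy fiber we want.

\emph{The theory.} Let $\calD$ be the category of triples $(M,O,\phi)$ of the following kind: $M\models T_0$, $O$ is a nonempty linear order, and $\phi$ assigns to each finite nonempty $A\subseteq O$ an $(|A|-1)$-simplex of $Z(M)$, compatibly with faces. Morphisms are embeddings which are elementary on $M$. For fixed $M$, the finite orders give the barycentric subdivision of the fat realization of $Z(M)$. Allowing infinite orders changes nothing, by Theorem A. So $|\calD|\simeq\hocolim_MZ(M)$.

An \emph{extension problem} consists of a finite nonempty $A\subseteq O$, a position for a new point $y$ relative to $A$, and a simplex on $A\cup\{y\}$ extending $\phi(A)$. Let $T$ be the theory of the triples in which every extension problem has a solution. In such a triple every vertex of $Z(M)$ is a value of $\phi$, because $Z(M)$ is a connected Kan complex.

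Between sufficiently saturated models of $T$, consider the finite partial maps which are $T_0$-elementary on $M$ and preserve the order and $\phi$. They form a back-and-forth system: to add a point $y\in O$, first add $\phi(A\cup\{y\})$ to the domain, and then solve an extension problem. So $T$ is complete if consistent, and $\Mod(T)$ is a full subcategory of $\calD$.

\emph{Functorial completion.} It remains to find a functor $\calD\to\Mod(T)$ receiving a natural map from the identity. Order the extension problems by $A$, then by position, then by simplex. For the first we use size and then lexicographic order. For the last we use the order on simplices which is definable from the vertex $\phi(\min A)$.

Adjoin one new point for each problem, immediately after its predecessor in $A$, or immediately before $\min A$ if it has none. Break ties by the order of the problems.

To extend $\phi$, let $\sigma$ be a finite set containing a new point. Let $y$ be its first new point, let $A$ be the set in the problem of $y$, and put $p=\min A$. If $\sigma\subseteq A\cup\{y\}$, then $\phi(\sigma)$ is prescribed. Otherwise, if $p\notin\sigma$, define $\phi(\sigma\cup\{p\})$ and $\phi(\sigma)$ together by filling a horn. Each face in this horn either has fewer new points, or is smaller and contains $p$ and $y$. So this is a valid recursion, first on the number of new points and then on size.

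All these choices commute with morphisms of $\calD$. Iterating $\omega$ times gives the functor. Hence $T$ is consistent and $|\Mod(T)|\simeq|\calD|$.
\end{proof}

\section{Groups acting on trees with connection}\label{sec:trees}

The constructions of this section take place inside $\bbV$, and apply to definable families of inputs.

\subsection{Generic trees}

\begin{Def}
Let $B$ be a group. A \emph{$B$-connection} on a nonempty set $D$ consists of right $B$-torsors $P_d$ for $d\in D$, and isomorphisms $\tau_{ed}:P_d\to P_e$ for $d\neq e$, with $\tau_{de}=\tau_{ed}^{-1}$. No cocycle condition is imposed.

A \emph{block} is a $B$-connection with an action of a group $Y$. A \emph{datum} $\bD$ is a group $B$ with a family of blocks $(D_t,Y_t)$, at least one of which has $|D_t|\geq3$. The indices $t$ are called \emph{kinds}. The datum is \emph{countable} if $B$, the set of kinds and all the $D_t$ are countable.
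\end{Def}

Let $\Pi(D)$ be the poset of subsets $e\subseteq D$ with one or two elements, under reverse inclusion. This is the subdivided complete graph on $D$. Let $\widetilde\Pi(D)$ be the poset of such subsets equipped with an injection $e\to\{\mathrm{in},\mathrm{out}\}$ and a $\tau$-compatible element of $\prod_{d\in e}P_d$. The group $B^\pm=B\times C_2$ acts freely on $\widetilde\Pi(D)$, with quotient $\Pi(D)$. Define
\[F(\bD)=\hocolim\Big(\coprod_t\bbB Y_t\longleftarrow\coprod_t\widetilde\Pi(D_t)\rtimes(Y_t\times B^\pm)\longrightarrow\bbB B^\pm\Big).\]
Our aim is a group $\Gamma$ with $\bbB\Gamma\leadsto F(\bD)$.

A \emph{tree} is a set with a betweenness relation in which every finite subset lies in a \emph{finite subtree}, that is, a finite nonempty subset on which betweenness is that of a graph-theoretic tree. Any three vertices have a median. The \emph{directions} at a vertex $v$ are the classes of the other vertices under the relation ``$v$ is not between them''.

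In addition to the kinds of $\bD$ we use auxiliary kinds, each with $D=\{0,1\}$, $P_d=B$, $\tau=\id$ and $Y=1$. One auxiliary kind is always present, and its vertices are called \emph{posts}. There may be countably many others, whose vertices are called \emph{markers}. Vertices whose kind belongs to $\bD$ are \emph{block vertices}.

\begin{Def}
A \emph{$\bD$-tree} is a tree with the following structure.
\begin{itemize}
\item Each vertex $v$ has a kind $t(v)$, and its directions are identified with $D_{t(v)}$. We write $P_{v,w}$ for the torsor of the direction at $v$ containing $w$.
\item For $v\neq w$ there are mutually inverse \emph{transport} isomorphisms between $P_{v,w}$ and $P_{w,v}$. If $u$ is between $v$ and $w$, then the transport from $v$ to $w$ is the composite of the transport from $v$ to $u$, the map $\tau$ at $u$, and the transport from $u$ to $w$.
\end{itemize}
An \emph{isomorphism} $\gamma$, between $\bD$-trees or between finite subtrees, is a bijection preserving betweenness and kinds, together with \emph{local components} $\gamma_v\in Y_{t(v)}$ which induce the correct maps on directions and commute with transport.

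A countable nonempty $\bD$-tree is \emph{generic} if the following hold for all $v\neq w$, all kinds $t$, all $d\in D_t$ and all isomorphisms $\beta:P_{v,w}\to P_d$.
\begin{enumerate}
\item The direction of $w$ at $v$ contains a vertex of kind $t$ whose direction $d$ contains $v$, and to which the transport from $v$ is $\beta$.
\item For each $e\neq d$ in $D_t$, there is such a vertex between $v$ and $w$ whose direction $e$ contains $w$.
\end{enumerate}
\end{Def}

\begin{lem}\label{lem:homog}
Every countable datum has a generic tree. In a generic tree, every isomorphism between finite subtrees extends to an automorphism.
\end{lem}
\begin{proof}
For existence, take the union of a chain of finite trees, in which directions may be unoccupied, meeting one requirement at each step.

For the second claim, use back-and-forth. After adding a median if necessary, a new vertex either lies between two adjacent vertices of the domain, or lies in an unoccupied direction of one of them. Conditions (2) and (1) respectively supply an image with trivial local component. The composition rule determines all the remaining transports.
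\end{proof}

For distinct posts $a,b$, the \emph{segment} $(a,b)$ is the set of vertices which lie both in the direction of $b$ at $a$ and in the direction of $a$ at $b$. A \emph{half-tree} is a direction of a post. We will patch automorphisms together along the posts which separate such regions. The composition rule ensures that the result preserves transport.

\subsection{The homotopy type of the automorphism group}
Fix a generic tree $X$, and let $\Gamma=\Aut(X)$. For a finite subtree $Z$, let $N_Z\leq\Gamma$ consist of the automorphisms which fix each vertex of $Z$ with trivial local component.

\begin{lem}\label{lem:stab}
The groups $N_Z$ form a negligible family.
\end{lem}
\begin{proof}
Write $N=N_Z$. A \emph{port} is a vertex $z\in Z$ together with a direction at $z$. In each port choose a sequence of posts converging monotonically to $z$. This means that each term lies between $z$ and the previous one, and that almost all terms lie between $z$ and any given vertex in that direction. For adjacent vertices of $Z$, choose the two facing sequences on the path between them, on opposite sides of some post.

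Let $\calP$ be the poset, under inclusion, of the sets $U$ which consist of an infinite subsequence in each port. Let $N_U\leq N$ consist of the elements which, for each $x\in U$, are the identity on some segment $(a,b)$ with $x$ between $a$ and $b$.

\emph{Step 1: the groups $N_U$.} Let $H\leq N_U$ be finitely generated. Removing $Z\cup U$ cuts $X$ into segments and half-trees, each preserved by $H$. In each such region $C$ there are collinear posts $a_0,a,b,b_0$, in this order, such that $(a_0,b_0)\subseteq C$ and $H$ acts trivially on $C$ outside $(a,b)$. This is clear for a segment. For a half-tree bounded by $x$, choose a vertex with at least three directions between $x$ and the support of $H$. Put $a_0,a$ between $x$ and this vertex, and put $b,b_0$ in a third direction.

By genericity there are posts $a',b'$ between $b$ and $b_0$ such that $(a_0,a,b,b_0)\mapsto(a_0,a',b',b_0)$ is an isomorphism of finite subtrees. Extend it to an automorphism, restrict to $(a_0,b_0)$, and patch over all regions $C$. This gives $t\in N_U$ such that in each region the segments $t^r(a,b)$, $r\geq0$, are pairwise disjoint. For $k\geq1$ and $h\in H$, put
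\[\psi_k(h)=\prod_{r\geq0}t^{kr}ht^{-kr}.\]
On any finite set this product agrees with a finite subproduct, so it is an automorphism. It lies in $N_U$. The pair $(\psi_1,t)$ satisfies the hypothesis of Fact \ref{fact:binate}, and $h=\psi_k(h)t^k\psi_k(h)^{-1}t^{-k}$ for all $k$.

\emph{Step 2: simultaneous approximation.} Let $U_1,\dots,U_m\in\calP$ and $g_1,\dots,g_m\in N$. We claim that there are $U_r'\subseteq U_r$ in $\calP$ and $g\in N$ with $g\in g_rN_{U_r'}$ for all $r$.

In each port, run through the indices $r$ cyclically. At each turn choose a post $x\in U_r$, and posts $x^-,x^+$ on either side of it along the sequence. Since $g_r$ fixes the port, we can arrange that the segments $(x^-,x^+)$ are disjoint and converge monotonically to $z$, and that the same holds for their images under the corresponding $g_r$. For facing ports, we also keep all these segments on the correct side of the separating post.

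Let $U'_r$ consist of the posts $x$ chosen from $U_r$, and let $g$ agree with $g_r$ on the segments around them. Each $g_r$ preserves which direction of a post faces $z$, and preserves transport to $z$. So on the one or two posts bounding any remaining region, $g$ is an isomorphism of finite subtrees. Extend it over that region by Lemma \ref{lem:homog}, and patch.

\emph{Step 3.} The conclusions of Steps 1 and 2 pass to every $W$, and we now argue externally in $W$. Let $\widetilde\calP$ be the poset of pairs $(U,gN_U)$, where $(U,gN_U)\leq(U',gN_{U'})$ for $U\subseteq U'$. Given a finite subposet $\{\xi_r=(U_r,g_rN_{U_r})\}$, take $U_r'$ and $g$ as in Step 2. Put
\[V_\xi=\bigcup_{\xi_r\leq\xi}U'_r,\qquad V=\bigcup_rU_r'.\]
Then $\xi\geq(V_\xi,gN_{V_\xi})\leq(V,gN_V)$, and the middle term is monotone in $\xi$. So $\widetilde\calP$ is contractible.

The quotient of its nerve by $N$ is the nerve of $\calP$, which is contractible because $\calP$ has a greatest element. The isotropy groups are conjugates of the groups $N_U$, which are acyclic by Step 1. Hence $N$ is acyclic. Since the quotient is simply connected, $N$ is also generated by the isotropy groups, and their elements have the required form by Step 1.
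\end{proof}

\begin{prop}\label{prop:tree}
We have $\bbB\Gamma\leadsto F(\bD)$.
\end{prop}
\begin{proof}
Let $A$ be the poset of finite nonempty collinear sets of posts, under reverse inclusion. Let $V$ be the set of block vertices. For $v\in V$, let $A_v\subseteq A$ consist of the sets $\sigma$ such that $\sigma\cup\{v\}$ is collinear. The next two claims use only the tree axioms and the density of posts, so they hold both in $\bbV$ and externally in every $W$.

\emph{Claim 1: the homotopy pushout of $V\leftarrow\coprod_vA_v\to A$ is contractible.}
Let $A^+$ be the simplicial complex of finite collinear sets of posts and block vertices. For a finite tree, the complex of collinear sets is contractible by induction, because the link of a leaf is a cone with apex its neighbor. So $A^+$ is a directed union of contractible complexes, and is contractible.

Build $A^+$ from $A$ by adding simplices according to their set $\rho$ of block vertices, in order of size. For each $\rho$ we attach $\rho*L_\rho$ along $\partial\rho*L_\rho$, where $L_\rho\subseteq A$ consists of the sets collinear with $\rho$. For $\rho=\{v\}$ this cones off $A_v$. If $|\rho|\geq2$, then any post between two elements of $\rho$ is a cone point of $L_\rho$, so the homotopy type does not change.

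\emph{Claim 2: the map $A_v\to\Pi(D_{t(v)})$, recording the directions met, is a weak equivalence.}
Order the posts in a direction at $v$ by closeness to $v$. This poset is directed towards $v$, so its complex of chains is contractible. The part of $A_v$ lying in one given direction is such a complex, and the part lying in two given directions is the join of two of them. Theorem A applies.

Now let $\widetilde A$ be the poset of elements of $A$ equipped with a direction of travel and a section which is parallel under transport. For a single post, a direction of travel is a choice of incoming direction. The group $B^\pm$ acts freely on $\widetilde A$ with quotient $A$. Let $\widetilde A_v$ be the preimage of $A_v$. By Claim 1, the homotopy pushout of
\[V\rtimes\Gamma\longleftarrow\Big(\coprod_v\widetilde A_v\Big)\rtimes(\Gamma\times B^\pm)\longrightarrow\widetilde A\rtimes(\Gamma\times B^\pm)\]
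maps to $\bbB\Gamma$ by a strong equivalence.

Local components and transport to $v$ define a map from this span to the span defining $F(\bD)$. We check that it is a uniform equivalence on each term. In each use of Lemma \ref{lem:negligible}, essential surjectivity comes from genericity, fullness from Lemma \ref{lem:homog}, and negligibility from Lemma \ref{lem:stab}.

On the left, Lemma \ref{lem:negligible} applies with kernels $N_{\{v\}}$. In the middle, Claim 2 allows us to replace $\widetilde A_v$ by $\widetilde\Pi(D_{t(v)})$, and then the lemma applies with the same kernels.

On the right, let $\calL$ be the category of finite nonempty linear orders labeled by elements of $B^\pm$, with embeddings. Label each post by the value of the section and by its incoming direction. This gives a factorization
\[\widetilde A\rtimes(\Gamma\times B^\pm)\to\calL\rtimes B^\pm\to\bbB B^\pm.\]
The lemma applies to the first map, with kernels $N_\sigma$ for $\sigma\in A$. The second map is a strong equivalence, because concatenation gives $\calL$ functorial joint embedding.
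\end{proof}

\subsection{Diagrams}
Automorphism groups of generic structures are not functorial in general. We now arrange the amount of functoriality that we need.

\begin{Def}
A countable category $\calJ$ is \emph{ordered} if its homsets are finite and are given linear orders for which postcomposition is strictly increasing.

A \emph{$\calJ$-diagram of data} assigns a datum $\bD_j$ to each object. To each $u:j\to j'$ it assigns, functorially, a homomorphism $B_j\to B_{j'}$, a map $t\mapsto ut$ of kinds, homomorphisms $Y_t\to Y_{ut}$, and injections $D_t\to D_{ut}$ covered by maps of torsors. These must be equivariant for both homomorphisms and commute with $\tau$. The elements of $D_{ut}$ outside the image of $D_t$ are called \emph{new}.

The diagram is \emph{framed} if we are given a left-ordered group $H$, compatibly embedded in all the $B_j$, and an $H$-orbit $L_d\subseteq P_d$ for every direction of every block, subject to two conditions. The maps of torsors must respect these orbits, and for each $u$ the group $Y_t$ must permute the orbits $L_d$ of the new directions.
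\end{Def}

Countable posets are ordered, and so are finite products of ordered categories, lexicographically.

\begin{prop}\label{prop:diagram}
Let $\bD$ be a framed diagram of countable data over an ordered category $\calJ$. There are generic trees $X_j$ whose automorphism groups form a $\calJ$-diagram $\Gamma$, with $\bbB\Gamma\leadsto F(\bD)$ as diagrams.

More precisely, each $u:j\to j'$ induces, functorially, an equivariant embedding of the posts and block vertices of $X_j$ into $X_{j'}$, compatible with betweenness, kinds, directions and transport. For $\gamma\in\Gamma_j$, the local component of $u\gamma$ is $u(\gamma_v)$ at the image of $v$, and is trivial off the image. Given a compatible family of kinds, we can also obtain a compatible family of vertices of those kinds.
\end{prop}
\begin{proof}
\emph{Pieces.} For each $j$, take a generic $\bD_j$-tree with one kind of marker, called a \emph{hole}. Let $S_j$ be a segment in it between two posts which have the same orientation and identity transport. The path between these posts is the \emph{axis} of $S_j$.

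A direction $d$ has a standard \emph{ray} of holes, indexed by $L_d\times\rats$ in lexicographic order and oriented away from the block. Here $L_d$ is ordered by the order of $H$, and the element $1\in B$ at the hole $(p,q)$ is transported to $p\in P_d$. This depends only on the $H$-torsor $L_d$.

For $u:j_0\to j$, let $uS_{j_0}$ be obtained from $S_{j_0}$ by applying $u$ to all kinds and transports, and attaching a ray in each new direction.

\emph{The trees.} Enumerate the objects of $\calJ$. Let $\Lambda_j$ be the set of arrows into $j$, ordered by source and then by the order on the homset. It has order type at most $\omega$, so it has countably many cuts, where we count the two improper ones. An arrow $j\to j'$ induces an order embedding $\Lambda_j\to\Lambda_{j'}$.

The \emph{word} of $j$ is the concatenation, in the natural order, of one piece $uS_{j_0}$ for each $u\in\Lambda_j$ and one marker of kind $c$ for each cut $c$. We concatenate along axes, with identity transport. Start with a single hole, or with a single vertex of the prescribed kind and its rays. Replace every hole by the word of $j$, matching orientation and torsor, and repeat $\omega$ times. Let $X_j$ consist of the vertices which are never replaced.

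Holes are dense in the pieces and rays, including towards the ends of their axes. So between any two vertices of $X_j$ lies the axis of a copy of $\id_jS_j$. That copy supplies the block vertices and posts required for genericity, and the words substituted for its holes supply the markers. Thus $X_j$ is generic.

\emph{The homomorphisms.} A vertex of $X_j$ has an \emph{address}, the finite list of pieces and holes through which it was produced. Applying $u:j\to j'$ to addresses gives the embedding in the statement. Consider the first place where an address in $X_{j'}$ leaves the image. This shows that $X_{j'}$ is obtained from $X_j$ by three operations:
\begin{itemize}
\item applying $u$ to kinds and transports;
\item replacing each marker of kind $c$ by the fully substituted part of the word of $j'$ which lies over the cut $c$;
\item attaching a fully substituted ray in each new direction $d$.
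\end{itemize}
The inserted parts depend only on $u$ and $c$, or on $j'$ and $L_d$. An automorphism $\gamma$ of $X_j$ preserves the kind, orientation and torsor of each marker, and permutes the orbits $L_d$ of the new directions. So it extends to $X_{j'}$ by carrying each inserted part to the corresponding one, address by address. Call the extension $u\gamma$.

This defines a homomorphism. It is functorial in $u$, because the extension of an address-by-address identification is again one. Finally, the zigzag of Proposition \ref{prop:tree} involves only posts and block vertices, so it is natural.
\end{proof}

\begin{rmk}\label{rmk:countable}
We may replace the $\Gamma_j$ by countable subgroups. Indeed, the proofs above used only Lemma \ref{lem:homog} and Steps 1 and 2 of Lemma \ref{lem:stab}. Each of these provides countably many witnesses for finitely many inputs. So it suffices to close under these witnesses and under the homomorphisms of the diagram, replacing each $\calP$ by a countable subposet which contains its greatest element and is closed under finite unions. We do this from now on.
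\end{rmk}

\section{Realizing truncations}\label{sec:real}

\subsection{A gluing operation}
Let $\calQ$ be the category $b'\xrightarrow{s}r\rightrightarrows b$, with parallel arrows $f,g$ and the relation $fs=gs$. It is ordered, with $f<g$. We would like to realize the homotopy coequalizer of $f$ and $g$, relative to $b'$, by a group. We achieve this up to an error term with finite homotopy groups, which Proposition \ref{prop:theory} will remove.

Let $\calC$ be the following finite category. Its objects are the two \emph{colors} $f,g$, and the two-element subsets $e\subseteq\{1,2,3\}$ with a color assigned to each element. Its nonidentity morphisms are the color-preserving bijections between such pairs, and for each $d\in e$ a morphism from $e$ to the color of $d$. Orientations define a functor $\calC\to\bbB C_2$: a bijection maps to its sign, and the morphism given by $d\in e$ maps to the identity exactly when $d=\max e$.

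\begin{Def}
Let $X$ be a $\calQ$-diagram of simplicial sets. Let $\calE(X)$ be the homotopy colimit over $\calC$ of the diagram with $X_{b'}$ at the pairs and $X_r$ at the colors. It maps to $X_r$. It also maps to $X_b$, using $f$ at one color and $g$ at the other. Put
\[\bP(X)=\hocolim\big(X_r\longleftarrow\calE(X)\longrightarrow X_b\times\bbB C_2\big),\qquad J=\bP(*).\]
\end{Def}

The operation $\bP$ preserves strong and uniform equivalences, and commutes with $X\mapsto\widehat X$. On a constant diagram it is the product with $J$.

\begin{prop}\label{prop:glue}
Let $\calJ$ be ordered, and let $\mathbf G=(B'\to R\rightrightarrows B)$ be a $(\calQ\times\calJ)$-diagram of countable groups in $\bbV$. There is a $\calJ$-diagram $\Gamma$ of countable groups with $\bbB\Gamma\leadsto\bP(\bbB\mathbf G)$.
\end{prop}
\begin{proof}
We apply Proposition \ref{prop:diagram} twice, both times with $H=1$.

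\emph{The inner tree.} Consider the datum over $R$ with the following blocks. There are two \emph{leaves}, colored $f$ and $g$. Each has one direction, with $Y=R$ acting on $P=R$ by left multiplication. There is one \emph{node}, with directions $\{1,2,3\}$, torsors $P_d=R$ and $\tau=\id$. Its group is $B'\times\Sigma_3$, where $B'$ acts through $s$.

There are no new directions, so this diagram is framed. Take its generic trees, with a compatible choice of a leaf $o$ as root. Transport in these trees is flat, so it identifies every torsor with the one at $o$.

\emph{The outer datum.} Let $Y$ be the stabilizer of $o$, and let $D$ be the set of all other leaves. For $d\in D$, let $P_d=B$ be the torsor induced from the $R$-torsor at $d$ along the homomorphism $R\to B$ named by the color of $d$.

For $d\neq e$, the median $m$ of $o,d,e$ is a node. Transport identifies the $R$-torsors at $d$ and $e$ with the one at $m$, which is induced from the $B'$-torsor $B'$. Since $fs=gs$, this gives an isomorphism $\tau_{ed}:P_d\to P_e$. These isomorphisms are $Y$-equivariant, because local components at nodes lie in $B'\times\Sigma_3$.

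So $(D,Y)$ is a block over $B$. Let $\bD$ be the datum with this single block. As $j$ varies it is framed by $L_d=\{1\}$, because local components are trivial at new leaves. Proposition \ref{prop:diagram} gives $\Gamma$ with $\bbB\Gamma\leadsto F(\bD)$.

\emph{Comparison.} The local component at $o$ gives a surjection $Y\to R$ with kernel $N_{\{o\}}$. Model $\calE(\bbB\mathbf G)$ by its Grothendieck construction $\calE$, and define a functor
\[\Pi(D)\rtimes Y\to\calE\]
as follows. A singleton maps to its color. A pair $\{d,e\}$ maps to the two corresponding directions at the median $m$, with their colors. Elements of $Y$ map to their local components at $d$ or at $m$. The morphism $\{d,e\}\to\{d\}$ maps to the transport from $m$ to $d$.

By flatness, a local component at $d$ extends uniquely to an isomorphism of the subtrees of the form $\{o,d\}$. Likewise, a color-preserving local component at $m$ extends uniquely to an isomorphism of the subtrees of the form $\{o,m,d,e\}$. So on groupoids of chains our functor is full and essentially surjective, with kernels $N_{\{o,d\}}$ and $N_{\{o,m,d,e\}}$. By Lemmas \ref{lem:negligible} and \ref{lem:stab}, both this functor and $\bbB Y\to\bbB R$ are uniform equivalences.

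The composite $\Pi(D)\rtimes Y\to\calE\to\bbB B^\pm$ classifies the cover $\widetilde\Pi(D)$, trivialized at the leaf or the median. This trivialization gives an equivalence of categories from $\Pi(D)\rtimes Y$ to the middle term of $F(\bD)$, over $\bbB Y$ and $\bbB B^\pm$. The two functors $\Pi(D)\rtimes Y\to\bbB R$, through $\calE$ and through $\bbB Y$, are isomorphic by transport to $o$. All of this is natural in $j$. Taking homotopy pushouts gives $F(\bD)\leadsto\bP(\bbB\mathbf G)$.
\end{proof}

For a simplicial space $A$, write $\bP(A)$ for $\bP(A_0\to A_1\rightrightarrows A_0)$. For an $n$-fold simplicial space we can apply $\bP$ in each direction in turn.

\begin{lem}\label{lem:conn}\leavevmode
\begin{enumerate}
\item $J\simeq\Sigma\bbB C_2$. So $J$ is simply connected and has finite homotopy groups.
\item If each $A_l\to|A|$ is $m$-connected, where $m\geq0$, then $\bP(A)\to|A|\times J$ is $(m+1)$-connected.
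\item Let $A$ be an $n$-fold simplicial space. Suppose that its realization in any one direction, with the other degrees fixed, maps to the total realization $|A|$ by a weak equivalence. Then $\bP^n(A)\to|A|\times J^n$ is $n$-connected.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each monochromatic pair contributes a copy of $\bbB C_2$ to $\calC$, and the mixed pair joins these by an edge. So $J$ is the cofiber of the fold map $\bbB C_2\vee\bbB C_2\to\bbB C_2$.

(2) Passing to homotopy fibers over $|A|$, we may assume that $|A|$ is contractible and that each $A_l$ is $(m-1)$-connected.

The space $\calE(A)$ is the homotopy pushout of $A_0\times\calC\leftarrow A_0\amalg A_0\to A_1\amalg A_1$. Hence $\bP(A)$ is obtained by gluing $A_0\times J$ to the homotopy coequalizer of $A_1\rightrightarrows A_0$ along $A_0\times S^1$. The loop $S^1\to J$ is null, so
\[\bP(A)\simeq(A_0\times J)\cup_{A_0}\sk_1|A|.\]

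The degenerate part $L_l\subseteq A_l$ is a finite union of subspaces whose intersections are all copies of various $A_k$. So $L_l$ is $(m-1)$-connected. The space $|A|$ is obtained from $\sk_1|A|$ by attaching $(A_l,L_l)\times(\Delta^l,\partial\Delta^l)$ for $l\geq2$, and hence by attaching cells of dimension at least $m+2$. Therefore $\sk_1|A|$ is $m$-connected.

Up to homotopy, $A_0\times J$ is also obtained from $A_0\vee J$ by attaching cells of dimension at least $m+2$. So the section $J\to\bP(A)$ is $m$-connected, and its retraction $\bP(A)\to J$ is $(m+1)$-connected.

(3) We show by induction on $k$ that $\bP^k(A)\to|A|\times J^k$ is $k$-connected, for all values of the remaining $n-k$ degrees. For $k=0$ this says that each level surjects onto $\pi_0|A|$, which follows from the hypothesis. By the hypothesis again, the realization of $\bP^k(A)$ in the next direction is $|A|\times J^k$. So (2) gives the inductive step.
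\end{proof}

\subsection{Resolving by simplices}

\begin{construction}\label{const:res}
Work in $\bbV$. Let $G$ be a countable free group, with a left order. Let $K$ be a countable simplicial set with one vertex, and let $\bbB G\to K$ be onto on edges. Put
\[K'=K\times_{\cosk_1K}\cosk_1\bbB G.\]
Then $K'\to K$ is a trivial fibration, and $\bbB G\to K'$ is bijective on vertices and edges.

Write $\Simp(X)$ for the category of simplices of $X$ and face inclusions, and $\FI$ for a skeleton of the category of finite nonempty sets and injections. Let $\calS$ be the Grothendieck construction of the span
\[\Simp(K')\longleftarrow\Simp(\bbB G)\longrightarrow\FI\times\bbB G.\]
The right-hand functor records the vertex set of a simplex and, for a face inclusion, the transport between the first vertices.

The edge labels of a simplex of $K'$ define a $G$-connection on its vertex set. An object of $\FI\times\bbB G$ carries the trivial connection, on which $G$ acts by left multiplication. The connection of a simplex of $\bbB G$ is flat, so transport to its first vertex identifies it naturally with the trivial one. Together these give a functor $D$ from $\calS$ to $G$-connections and embeddings.

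For $l=(l_1,\dots,l_n)$, let $\bD_l$ be the datum over $G$ whose kinds are the functors $x:[l_1]\times\dots\times[l_n]\to\calS$. The block of kind $x$ is $D(x(0,\dots,0))$, with trivial group. As $l$ varies, this is an $n$-fold simplicial diagram of countable data, framed by $H=G$. It is functorial in $K$ under $\bbB G$.
\end{construction}

\begin{lem}\label{lem:res}
Realize $F(\bD_\bullet)$ in one direction. The result is connected to $K$ by a natural zigzag of strong equivalences, and all simplicial operators in the other directions become strong equivalences.
\end{lem}
\begin{proof}
The following argument is valid both in $\bbV$ and externally in every $W$. Let $Q$ be the product of the posets $[l_a]$ in the other directions. The realization is the homotopy pushout of
\[\Fun(Q,\calS)\longleftarrow\hocolim_{x\in\Fun(Q,\calS)}\widetilde\Pi(D(x(0)))\rtimes G^\pm\longrightarrow\bbB G^\pm.\]
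The inclusion of the constant functors is left adjoint to evaluation at $0$, and the counit is the identity at $0$. So this inclusion induces weak equivalences on all three terms. This proves the claim about operators, and reduces us to the case where $Q$ is a point.

We use that a corepresentable functor has contractible homotopy colimit. On $\Simp(X)$, the functor sending a simplex to its set of $q$-dimensional faces is $\coprod_{x\in X_q}\Hom(x,-)$. Simplices are contractible, including those of nonstandard dimension. So $\Simp(X)$ is equivalent to the fat realization of $X$, and hence to $X$.

The category $\FI$ has functorial joint embedding. It follows that $\Simp(\bbB G)\to\FI\times\bbB G$ is a weak equivalence, and so are the maps
\[\calS\longleftarrow\Simp(K')\longrightarrow K'\longrightarrow K.\]

It remains to show that $\hocolim_\calS\widetilde\Pi(D)$ is contractible, for then the homotopy pushout above is equivalent to $\calS$. Each $\widetilde\Pi(D)$ is a subdivided graph. Over $\Simp(K')$, its sets of vertices and edges are coproducts of functors corepresented by the vertices and edges of $K'$. So the homotopy colimit there is a graph depending only on $K'_0$ and $K'_1$, and it agrees with the homotopy colimit over $\Simp(\bbB G)$.

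Hence the homotopy colimit over $\calS$ is equivalent to the one over $\FI\times\bbB G$. There the vertices form two corepresentable functors, one for ``in'' and one for ``out'', and the edges form one. So this homotopy colimit is an interval.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We may assume that $n\geq1$, and that $K=\varprojlim_{i\in I}K^i$ as in Lemma \ref{lem:profinite}. If $I$ is countable, let $\bbV=H(\theta)$ and $I'=I$. In general, choose $\bbV$ so that its copy of $I$ has a subset $I'$ which is finite in the sense of $\bbV$ and contains all the standard elements. For $i\in I$, passing to $\bbV$ does not change $K^i$ in any standard degree.

In $\bbV$, choose a countable free group $G$ with compatible maps $\bbB G\to K^i$, for $i\in I'$, which are onto on edges. Construction \ref{const:res} gives a framed diagram $\bD$ of countable data. Restrict it to the ordered category $\calQ^n\times(I')^\op$. Proposition \ref{prop:diagram} gives a diagram $\Gamma_{(0)}$ of countable groups with $\bbB\Gamma_{(0)}\leadsto F(\bD)$. Applying Proposition \ref{prop:glue} $n$ times, we obtain an $(I')^\op$-diagram of groups $\Gamma$ with
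\[\bbB\Gamma\leadsto\bP^nF(\bD).\]

Let $A$ be the $n$-fold simplicial space $\widehat{F(\bD_\bullet)}$. By Lemma \ref{lem:limit}, we have $\widehat{\bbB\Gamma}\simeq\bP^n(A)$. By Lemmas \ref{lem:res} and \ref{lem:limit}, $A$ satisfies the hypothesis of Lemma \ref{lem:conn}(3), and its realization is equivalent to $\varprojlim_IS(K^i)=K$. So there is an $n$-connected map
\[|\widehat{\bbB\Gamma}|\longrightarrow|K|\times|J|^n.\]

Let $Z$ be a minimal Kan complex equivalent to $J^n$. It is simply connected and finite in each degree, by Lemma \ref{lem:conn}(1). At the least index $0\in I$, the projection to $J^n$ is given by the definable map $\bP^nF(\bD^0)\to\bP^n(*)\to Z$. Carry this map back along the zigzag inside $\bbV$, composing with the forward arrows and extending up to homotopy along the backward ones. Name the resulting maps and homotopies. We obtain a definable map $c:\bbB\Gamma^0\to Z$ which induces the projection $\widehat{\bbB\Gamma}\to J^n$ up to homotopy.

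By Proposition \ref{prop:theory}, the homotopy fiber of this projection is $|\Mod(T)|$ for a complete theory $T$. Passing to homotopy fibers over $J^n$ gives an $n$-connected map $|\Mod(T)|\to|K|$. We have named only finitely many objects besides the elements of $I$, so $T$ is countable when $I$ is.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{eg}[Infinite Lascar groups]
Let a compact Hausdorff group $H$ act continuously on a simplicial compact Hausdorff space $X$ with only one edge. The Borel construction is admissible, as witnessed by $\bbB H$. So through any given dimension there is a theory with Lascar group $H$ whose universal cover is $|X|$ with the given action. For instance, we can have $\Gal_L(T)=H$ and $\pi_2=\ints[S]$ for any compact Hausdorff $H$-space $S$.
\end{eg}

\subsection{Finite Lascar groups}
Call a simplicial set \emph{$\sigma$-compact} if it is given as the union of a sequence of simplicial compact Hausdorff spaces $X^r$ along continuous injections. Countable simplicial sets are examples. When the fundamental group is finite, the map from a nerve in Definition \ref{def:adm} comes for free, and compactness can be weakened to $\sigma$-compactness.

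\begin{thm}\label{thm:finite}
Let $n\geq1$. A connected $n$-type with finite fundamental group is the $n$-type of a complete theory if and only if it is the $n$-type of a $\sigma$-compact simplicial set $X$. If the $X^r$ are metrizable, then the theory can be taken countable.
\end{thm}
\begin{proof}
By Theorem \ref{thm:main}, it suffices to find an admissible space with the $n$-type of a given $X$. Put $\pi=\pi_1X$. Replace $X$ by $\Ex^\infty X=\bigcup_r\Ex^rX^r$. Then pass to the subcomplex of simplices whose edges lie in a set of loops representing $\pi$, including the degenerate loop. Finally pass to the $(n+1)$-coskeleton. Now $X$ is a $\sigma$-compact Kan complex with one vertex, with $X_1=\pi$, and with no homotopy above degree $n$.

\emph{A finite part.} We first find a connected space $Z$ with finite homotopy groups and a map $Z\to X$ which is onto on $\pi_1$. Start with $\bbB\pi$ and climb the Postnikov tower of $X$.

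At stage $k\geq2$ the obstruction to lifting lies in $H^{k+1}(Z;\pi_kX)$. Since $Z$ has finite type, the obstruction comes from a finitely generated submodule $M$, and the group $H^{k+1}(Z;M)$ is finite. So modulo the torsion of $M$, the class is the Bockstein of a class of degree $k$ with finite coefficients. Replace $Z$ by the twisted principal fibration which kills that class. What remains of the obstruction has finite coefficients, and we kill it in the same way. Both fibers are connected and have finite homotopy groups, so the induction continues.

Take $Z$ to be a minimal Kan complex, so that it is finite in each degree. It receives a $\pi_1$-surjective map from the nerve of a free group.

The universal cover $\widetilde X=X\times_{\bbB\pi}E\pi$ has the same $1$-skeleton $\Sigma$ as $E\pi$. It is a simply connected Kan complex, so the inclusion of $\Sigma$ extends to a map $E\pi\to\widetilde X$. Let $L\subseteq X$ be the union of the images of $Z$ and $E\pi$. Then $L$ is finite in each degree and admissible. So is admissible any compact $K\supseteq L$ with the same $1$-skeleton.

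\emph{Raising connectivity.} Suppose that $L\subseteq K\subseteq X$ all have the same $1$-skeleton, that $K=X^0$ is compact, and that $K\to X$ is $c$-connected. This holds with $c=1$ for $K=L$, after adding $L$ to each $X^r$. We no longer require $X$ to be Kan, and a tilde denotes pullback to $\widetilde X$.

Let $\Tel$ be the mapping telescope of $\widetilde X^0\to\widetilde X^1\to\cdots$, with the cylinders on $\Sigma$ collapsed to $\Sigma$. Put $K'=K\cup_{\widetilde K}\Tel$. Then $\widetilde{K'}$ is obtained by gluing $|\pi|$ copies of $\Tel\simeq\widetilde X$ along $\widetilde K$. The inclusion of one copy is $c$-connected and is a homotopy section of $\widetilde{K'}\to\widetilde X$. So $K'\to X$ is $(c+1)$-connected.

The space $K'$ has the same $1$-skeleton as $K$, and we claim that it has a compact topology. For $r\geq1$, collapse the part of the telescope beyond stage $r$ along the map $\Tel\to E\pi\to L$. In each degree, the quotient is a finite disjoint union of compact Hausdorff spaces with finitely many points identified. As a simplicial set, $K'$ is the inverse limit of these quotients. We give it the limit topology.

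Finally, replace $X$ by the mapping cylinder of $K'\to X$ relative to the $1$-skeleton. It is $\sigma$-compact: its $r$-th stage is the union of $K'$, of $X^r$, and of the cylinder on $K$ together with the first $r$ stages of the telescope. This restores the hypothesis with $c+1$ in place of $c$. After $n$ steps we are done, and every step preserves metrizability.
\end{proof}

\begin{cor}\label{cor:countable}
Let $X$ be a countable connected CW complex and $n\geq1$. The following are equivalent:
\begin{enumerate}
\item $X$ has the $n$-type of a complete theory;
\item $X$ has the $n$-type of a countable complete theory;
\item $\pi_1X$ is finite.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{thm:finite} gives $(3)\Rightarrow(2)$. For $(1)\Rightarrow(3)$, recall that a Lascar group is either finite or of cardinality at least $2^{\aleph_0}$ \cite{New,KPR}.
\end{proof}

A \emph{$\sigma$-compact presentation} of an abelian group exhibits it as the cokernel of a map $\bigoplus_{r<\omega}\ints[S_r]\to\bigoplus_{r<\omega}\ints[S'_r]$. Here the $S_r$ and $S_r'$ are compact Hausdorff spaces, and on each $S_r$ the map is a finite signed sum of continuous maps.

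\begin{cor}\label{cor:groups}
Let $m\geq2$. An abelian group is isomorphic to $\pi_m(|\Mod(T)|)$ for some complete $T$ if and only if it has a $\sigma$-compact presentation. In that case $T$ can be chosen with trivial Lascar group.
\end{cor}
\begin{proof}
If $K$ is admissible, then $\pi_m|K|$ is generated by the $m$-simplices with trivial boundary in the compact spaces $\Ex^rK$. The relations come from the inclusions between these spaces, from the trivial simplex, and from the $(m+1)$-simplices with trivial $(m-1)$-skeleton. This is a $\sigma$-compact presentation.

Conversely, regard a presentation as a chain complex in degrees $m+1$ and $m$, and apply the Dold--Kan correspondence. The elements of bounded length supported on finitely many summands form compact Hausdorff spaces. So the resulting simplicial set is $\sigma$-compact, and Theorem \ref{thm:finite} applies.
\end{proof}

\subsection{An obstruction beyond the Lascar group}
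For an abelian group $A$ and a prime $p$, define $p^\alpha A$ for ordinals $\alpha$ by iterating multiplication by $p$ and intersecting at limits. The proof below is an instance of the usual boundedness argument for well-founded trees.

\begin{prop}\label{prop:ulm}
Let $T$ be a complete theory in a language of any size, and let $A=H_m(|\Mod(T)|;\ints)$. For every $a_0\in p^{\omega_1}A$ there are $a_1,a_2,\ldots\in A$ with $pa_{k}=a_{k-1}$ for all $k\geq1$.
\end{prop}
\begin{proof}
Write $|\Mod(T)|\simeq|K|$ with $K$ compact, and represent $a_0$ by a cycle $z_0$. Consider the finite sequences $(\ell_1,\dots,\ell_k)$ of natural numbers for which there are cycles $z_r$ and chains $w_r$, each a signed sum of at most $\ell_r$ simplices, with
\[z_{r-1}-pz_r=\partial w_r\qquad(1\leq r\leq k).\]
These sequences form a countable tree. The witnesses for a given sequence form a compact space, so an infinite branch yields the desired elements $a_k$.

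If there is no infinite branch, then the tree has countable rank. By induction on $\alpha$, a sequence having a witness with $[z_k]\in p^\alpha A$ has rank at least $\alpha$. Applied to the empty sequence, this contradicts $a_0\in p^{\omega_1}A$.
\end{proof}

\begin{eg}\label{eg:ulm}
The generalized Pr\"ufer group $A$ of length $\omega_1+1$ is a reduced abelian $p$-group of cardinality $\aleph_1$ with $p^{\omega_1}A\neq0$ \cite{Fuc}. By Proposition \ref{prop:ulm} and the Hurewicz theorem, no complete theory has the $2$-type of $K(A,2)$. So countability cannot be dropped from Corollary \ref{cor:countable}. Even among simply connected spaces, first-order theories realize strictly fewer homotopy types than abstract elementary classes do.
\end{eg}

\end{document}
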